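\documentclass[12pt,a4paper]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\wone}{\lVert w\rVert_1}
\newcommand{\dL}{d_{\mathrm{L}}}
\newcommand{\dR}{d_{\mathrm{R}}}
\newcommand{\NWMS}{\textsc{nwms}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conv}{conv}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{A Short Proof of the Local-Optimality Guarantees\\ for Irregular Tanner Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
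\maketitle

\begin{abstract}
We consider the local-optimality certificate of [Halabi and Even, \emph{IEEE Trans. Inf. Theory}, 2014] for irregular binary Tanner codes. Their main result is that a locally optimal codeword is the unique solution of both maximum-likelihood (ML) decoding and linear programming (LP) decoding. We prove this for every height, every weight vector and every admissible tree degree by summing one averaging inequality over the nodes of the Tanner graph. The proof needs no decomposition of codewords, no random walks and no graph covers.

We also give a short proof that normalized weighted min-sum decoding finds the locally optimal codeword when the local codes are single parity checks. With a suitable update rule, the same proof applies to arbitrary linear local codes.
\end{abstract}

\section{Introduction}\label{sec:intro}

A Tanner code~\cite{Tan81} is specified by a bipartite graph and a collection of short local codes. It can be decoded by passing messages along the edges of the graph~\cite{Wib96}, or by solving a linear programming (LP) relaxation of maximum-likelihood (ML) decoding~\cite{FWK05}. Local optimality is a sufficient condition for the success of decoders of both kinds. It requires that a codeword be cheaper than each of its perturbations along certain weighted trees. This paper is concerned with why a condition on trees controls the whole LP polytope.

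\paragraph{Previous results.}
Feldman \emph{et al.}~\cite{FMSSW07} certified the success of LP decoding by a \emph{dual witness}, that is, a suitable assignment of weights to the edges. For regular low-density parity-check (LDPC) codes of large girth, Koetter and Vontobel~\cite{KV06} obtained a dual witness as a telescoping sum of min-sum messages. They keep the messages positive by a large initial offset. Jian and Pfister~\cite{JP11} built dual witnesses for regular LDPC codes from weighted min-sum messages that satisfy sign-consistency conditions.

Arora, Daskalakis and Steurer~\cite{ADS09} turned to the primal program, defined local optimality, and related it to a min-sum recursion. Their analysis was extended to general symmetric channels in~\cite{HE11}. Vontobel~\cite{Von10} used random walks driven by a pseudocodeword to handle irregular graphs and trees of any height. In these three works the trees have degree two at the local-code nodes.

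Halabi and Even~\cite{HE14} allowed this degree to be any $d$ between two and the minimum distance of the local codes. They proved that local optimality implies ML optimality and LP optimality, and that their normalized weighted min-sum decoder, \NWMS, finds the locally optimal codeword for single parity-check local codes~\cite[Theorems 7, 12 and 13]{HE14}. For ML optimality they decompose a codeword into weighted path-prefix trees, and each of these into random trees of degree $d$. For LP optimality they lift the certificate to graph covers and invoke the equivalence of LP decoding and graph-cover decoding~\cite{VK05}. For \NWMS\ they analyze minimum-weight configurations of a second, equivalent algorithm. The simplified treatment of path-based certificates in~\cite{EH12} also proceeds by decomposition and lifting.

\paragraph{Contributions.}
We prove these three theorems in full generality, using no outside result. We work throughout with the messages of the verification algorithm of~\cite{HE14}, whose final values are the minimum costs of trees (Lemma~\ref{lemma:trees}).
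\begin{enumerate}
\item[(i)] Weight the messages by the coordinatewise distance between the codeword and a point of the LP polytope. A local-code node cannot increase the weighted sum (Lemma~\ref{lemma:local}), and the variable nodes add to it a multiple of the cost difference. LP optimality follows by summing over the iterations, and ML optimality is a special case (Theorem~\ref{thm:LP}).
\item[(ii)] After a change of signs, each \NWMS\ message is at least the corresponding verification message. This proves the decoding guarantee (Theorem~\ref{thm:NWMS}). It also leads to a decoder for arbitrary local codes, a case not covered in~\cite{HE14} (Theorem~\ref{thm:general}).
\end{enumerate}

The closest antecedent of~(i) is~\cite{KV06}. The idea of telescoping messages over the iterations is theirs, and their Lemma~3 is essentially Lemma~\ref{lemma:local} for a single parity check with positive incoming messages. Our observation is that, for the verification messages, this inequality holds for all signs and all local codes. Hence no offset, consistency condition, regularity or girth assumption is needed.

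\paragraph{Organization.}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:messages} expresses local optimality in terms of messages. Section~\ref{sec:LP} deals with LP and ML optimality, and Section~\ref{sec:NWMS} with iterative decoding. Section~\ref{sec:bounds}, on which nothing else depends, recovers the analytic error bounds of~\cite{HE14}. We close with a discussion in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tanner Codes and LP Decoding}

Let $G=(\calV\cup\calJ,E)$ be a bipartite graph with $N$ \emph{variable nodes} $v\in\calV$ and with \emph{local-code nodes} $C\in\calJ$. We write $\calN(\cdot)$ for neighborhoods. Each $C$ carries a binary linear code $\calK_C\subseteq\{0,1\}^{\calN(C)}$, and $d^*\geqslant2$ denotes the least minimum distance of these codes. Every variable node has degree at least two. This is implicit in~\cite{HE14}, whose algorithms divide by $\deg(v)-1$, and it cannot be dropped (see Section~\ref{sec:conclusion}).

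The \emph{Tanner code} and its \emph{generalized fundamental polytope} are
\begin{align*}
\calC&\triangleq\big\{x\in\{0,1\}^N \;\big\vert\; x|_{\calN(C)}\in\calK_C\text{ for all }C\big\},\\
\calP&\triangleq\big\{z\in[0,1]^N \;\big\vert\; z|_{\calN(C)}\in\conv(\calK_C)\text{ for all }C\big\}.
\end{align*}
Given a vector $\lambda\in\R^N$ of log-likelihood ratios (LLRs), ML decoding minimizes $\langle\lambda,\cdot\rangle$ over $\calC$, and LP decoding minimizes it over $\calP\supseteq\calC$.

\subsection{Weighted Trees and Local Optimality}

The definitions below are those of~\cite{HE14}. Fix an integer $h\geqslant1$, a nonzero vector $w=(w_1,\ldots,w_h)$ of non-negative weights, and an integer $2\leqslant d\leqslant d^*$. A path is \emph{backtrackless} if it never traverses an edge twice in succession; it may repeat nodes. The last node of a path $p$ is denoted by $t(p)$. We call $p$ a \emph{variable path} or a \emph{local-code path} according to the type of $t(p)$.

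\begin{definition}[$d$-tree]
A \emph{$d$-tree} $\calT$ rooted at $r\in\calV$ is a tree of backtrackless paths, grown from the zero-length path $(r)$ as follows. The children of a variable path of length less than $2h$ are all its backtrackless extensions by one edge. The children of a local-code path are any $d-1$ of its backtrackless extensions by one edge. Paths of length $2h$ are leaves.
\end{definition}

Let $k(q)$ be the number of children of $q$ in $\calT$. A variable path $p\in\calT$ of length $2\ell>0$ has weight
\begin{equation}\label{eqn:weight}
w_\calT(p)\triangleq\frac{w_\ell}{\wone\cdot\deg(t(p))}\prod_{q}\frac{1}{k(q)},
\end{equation}
where $q$ ranges over the prefixes of $p$ other than $(r)$ and $p$. The root has weight zero. The \emph{projection} $\pi_\calT\in\R^N$ assigns to $v$ the total weight of the paths in $\calT$ that end at $v$. Fix $\kappa\geqslant1$ such that all the vectors $\pi_\calT/\kappa$ lie in $[0,1]^N$, and write $(x\oplus\beta)_v\triangleq|x_v-\beta_v|$.

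\begin{definition}[local optimality]
A codeword $x$ is \emph{$(h,w,d)$-locally optimal} w.r.t.\ $\lambda$ if $\langle\lambda,x\oplus(\pi_\calT/\kappa)\rangle>\langle\lambda,x\rangle$ for every $d$-tree $\calT$, with any root.
\end{definition}

From now on we fix a codeword $x$ and set $\gamma_v\triangleq(-1)^{x_v}\lambda_v$. For $\beta\in[0,1]^N$ we have $(x\oplus\beta)_v-x_v=(-1)^{x_v}\beta_v$. Therefore $x$ is locally optimal if and only if $\langle\gamma,\pi_\calT\rangle>0$ for every $d$-tree $\calT$.

\section{Local Optimality in Terms of Messages}\label{sec:messages}

Consider a local-code node $C$, a neighbor $v$ of $C$, and a vector $a\in\R^{\calN(C)}$. Let $\varphi_v(a)$ be the average of the $d-1$ smallest entries $a_u$ with $u\neq v$. The function $\varphi_v$ is non-decreasing in each entry, and
\begin{equation}\label{eqn:avg}
\varphi_v(a)\leqslant\frac{1}{|S|}\sum_{u\in S}a_u
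\qquad\text{for all }S\subseteq\calN(C)\setminus\{v\}\text{ with }|S|\geqslant d-1.
\end{equation}

The \emph{verification messages}~\cite[Algorithm 1]{HE14} start from $\nu^{(-1)}_{C\to v}=0$. For $l=0,\ldots,h-1$ and every edge $(v,C)$, let
\begin{align}
\nu^{(l)}_{v\to C}&\triangleq\frac{w_{h-l}}{\deg(v)}\,\gamma_v+\frac{1}{\deg(v)-1}\sum_{C'\in\calN(v)\setminus\{C\}}\nu^{(l-1)}_{C'\to v},\label{eqn:var}\\
\nu^{(l)}_{C\to v}&\triangleq\varphi_v\Big(\big(\nu^{(l)}_{u\to C}\big)_{u\in\calN(C)}\Big).\label{eqn:check}
\end{align}
The final value at $v$ is $\nu_v\triangleq\sum_{C\in\calN(v)}\nu^{(h-1)}_{C\to v}$. The following lemma is the usual dynamic programming argument.

\begin{lemma}[messages compute tree costs]\label{lemma:trees}
For every $r\in\calV$, the value $\nu_r$ is the minimum of $\wone\cdot\langle\gamma,\pi_\calT\rangle$ over the $d$-trees $\calT$ rooted at $r$. Hence $x$ is $(h,w,d)$-locally optimal if and only if $\nu_r>0$ for all $r$.
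\end{lemma}

\begin{proof}
Evaluate a $d$-tree $\calT$ from the leaves upward. A local-code path takes the average of the values of its children. A variable path of length $2\ell>0$ that ends at $v$ takes $w_\ell\gamma_v/\deg(v)$ plus the average of the values of its children, if it has any. The root takes the sum of the values of its children. On its way to the root, the term introduced at $p$ is divided by exactly the factors $k(q)$ in~\eqref{eqn:weight}. So the root has value $\wone\cdot\langle\gamma,\pi_\calT\rangle$.

By induction from the leaves, a path of length $2(h-l)$ whose last step is from $C$ to $v$ has value at least $\nu^{(l)}_{v\to C}$, and a path of length $2(h-l)-1$ whose last step is from $v$ to $C$ has value at least $\nu^{(l)}_{C\to v}$. Indeed, the former is evaluated by formula~\eqref{eqn:var}, and the latter averages over one of the sets in~\eqref{eqn:avg}. Thus the root has value at least $\nu_r$. All these inequalities are equalities for the tree grown from $(r)$ by choosing, at each local-code path, the $d-1$ neighbors that are averaged in~\eqref{eqn:check}.
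\end{proof}

\section{Local Optimality Implies LP and ML Optimality}\label{sec:LP}

Fix $z\in\calP$, and let
\[
\delta_v\triangleq|z_v-x_v|=(-1)^{x_v}(z_v-x_v),\qquad\text{so that}\qquad\langle\gamma,\delta\rangle=\langle\lambda,z-x\rangle.
\]
The next lemma is the only place in the proof where the local codes enter.

\begin{lemma}[local inequality]\label{lemma:local}
For every local-code node $C$ and every $a\in\R^{\calN(C)}$,
\[
\sum_{v\in\calN(C)}\delta_v\,\varphi_v(a)\leqslant\sum_{v\in\calN(C)}\delta_v\,a_v.
\]
\end{lemma}

\begin{proof}
Both sides are affine functions of $z|_{\calN(C)}\in\conv(\calK_C)$, so we may assume that $z|_{\calN(C)}\in\calK_C$. On $\calN(C)$, the vector $\delta$ is then the indicator of the set $S$ on which two local codewords differ. If $S$ is empty, both sides vanish. Otherwise $|S|\geqslant d$, and~\eqref{eqn:avg} gives
\[
\sum_{v\in S}\varphi_v(a)\leqslant\sum_{v\in S}\frac{1}{|S|-1}\sum_{u\in S\setminus\{v\}}a_u=\sum_{u\in S}a_u.\qedhere
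\]
\end{proof}

\begin{theorem}[local optimality implies LP and ML optimality]\label{thm:LP}
For every $x\in\calC$ and every $z\in\calP$,
\begin{equation}\label{eqn:main}
\wone\cdot\langle\lambda,z-x\rangle\;\geqslant\;\sum_{v\in\calV}\nu_v\,|z_v-x_v|.
\end{equation}
In particular, if $x$ is $(h,w,d)$-locally optimal w.r.t.\ $\lambda$, then $x$ is the unique optimal LP solution and the unique ML codeword.
\end{theorem}

\begin{proof}
Let $\Phi_l\triangleq\sum_{(v,C)\in E}\delta_v\,\nu^{(l)}_{C\to v}$. Apply Lemma~\ref{lemma:local} at every $C$, and then sum~\eqref{eqn:var} over $C\in\calN(v)$ at every $v$. Each message entering $v$ occurs $\deg(v)-1$ times in this sum, and therefore
\[
\Phi_l\leqslant\sum_{(v,C)\in E}\delta_v\,\nu^{(l)}_{v\to C}=w_{h-l}\,\langle\gamma,\delta\rangle+\Phi_{l-1}.
\]
Since $\Phi_{-1}=0$ and $\Phi_{h-1}=\sum_v\delta_v\nu_v$, adding these inequalities for $l=0,\ldots,h-1$ gives~\eqref{eqn:main}.

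If $x$ is locally optimal, then every $\nu_v$ is positive by Lemma~\ref{lemma:trees}. Hence $\langle\lambda,z\rangle>\langle\lambda,x\rangle$ for every $z\in\calP\setminus\{x\}$, and in particular for every other codeword.
\end{proof}

\section{Message-Passing Decoding of the Locally Optimal Codeword}\label{sec:NWMS}

\subsection{Single Parity-Check Local Codes}

Suppose that each $\calK_C$ consists of all the words of even weight. Then $d=2$ and $\varphi_v(a)=\min_{u\neq v}a_u$. The decoder $\NWMS(\lambda,h,w)$ of~\cite[Algorithm 2]{HE14} computes messages $\mu$ and final values $\mu_v$ by the recursion of Section~\ref{sec:messages}, with $\lambda$ in place of $\gamma$ and with
\[
F_v(a)\triangleq\Big(\prod_{u\neq v}\sign(a_u)\Big)\cdot\min_{u\neq v}|a_u|
\]
in place of $\varphi_v(a)$. It outputs $0$ at $v$ if $\mu_v>0$, and $1$ otherwise.

\begin{theorem}[decoding guarantee of \NWMS]\label{thm:NWMS}
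If $x$ is $(h,w,2)$-locally optimal w.r.t.\ $\lambda$, then the output of $\NWMS(\lambda,h,w)$ is $x$.
\end{theorem}

\begin{proof}
For $a\in\R^{\calN(C)}$, let $b_u\triangleq(-1)^{x_u}a_u$. We claim that
\begin{equation}\label{eqn:dominate}
(-1)^{x_v}F_v(a)\geqslant\varphi_v(b).
\end{equation}
The left side equals $F_v(b)$, because $x$ satisfies the parity check at $C$. If $\min_{u\neq v}b_u\geqslant0$, then $F_v(b)=\varphi_v(b)$. Otherwise $F_v(b)\geqslant-\min_{u\neq v}|b_u|\geqslant\min_{u\neq v}b_u$, and the claim follows.

By induction on $l$ we obtain
\[
(-1)^{x_v}\mu^{(l)}_{v\to C}\geqslant\nu^{(l)}_{v\to C}
\qquad\text{and}\qquad
(-1)^{x_v}\mu^{(l)}_{C\to v}\geqslant\nu^{(l)}_{C\to v}.
\]
Indeed, the initial messages are zero. The step at a variable node holds because $(-1)^{x_v}\lambda_v=\gamma_v$ and the coefficients in~\eqref{eqn:var} are non-negative. The step at a local-code node holds by~\eqref{eqn:dominate} and the monotonicity of $\varphi_v$. Thus $(-1)^{x_v}\mu_v\geqslant\nu_v>0$ by Lemma~\ref{lemma:trees}, and the output at $v$ is $x_v$.
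\end{proof}

\subsection{Arbitrary Local Codes}

The induction above uses only property~\eqref{eqn:dominate} of the update rule. For arbitrary linear local codes and any $2\leqslant d\leqslant d^*$, consider the rule
\begin{equation}\label{eqn:rule}
F_v(a)\triangleq\max\Big\{\varphi_v\Big(\big((-1)^{c_u}a_u\big)_{u\in\calN(C)}\Big)\;\Big\vert\;c\in\calK_C,\ c_v=0\Big\}.
\end{equation}
It does not depend on $x$, and it takes constant time to evaluate if $\deg(C)$ is bounded.

\begin{theorem}[decoding guarantee for arbitrary local codes]\label{thm:general}
If $x$ is $(h,w,d)$-locally optimal w.r.t.\ $\lambda$, then \NWMS\ with the rule~\eqref{eqn:rule} outputs $x$.
\end{theorem}

\begin{proof}
It suffices to check~\eqref{eqn:dominate}. If $x_v=0$, take $c=x|_{\calN(C)}$ in~\eqref{eqn:rule}. If $x_v=1$, then every $c$ in~\eqref{eqn:rule} differs from $x$ at $v$. It therefore also differs from $x$ on a set $S\subseteq\calN(C)\setminus\{v\}$ of size at least $d-1$. On $S$ we have $(-1)^{c_u}a_u=-b_u$, so two applications of~\eqref{eqn:avg} give
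\[
\varphi_v\Big(\big((-1)^{c_u}a_u\big)_u\Big)\leqslant-\frac{1}{|S|}\sum_{u\in S}b_u\leqslant-\varphi_v(b).
\]
Maximizing over $c$ yields $-F_v(a)\geqslant\varphi_v(b)$.
\end{proof}

\section{Error Bounds for Regular Tanner Codes}\label{sec:bounds}

For completeness, we show how the error bounds follow from Theorem~\ref{thm:LP}. The argument in this section is that of~\cite{ADS09,HE14}.

Let the variable nodes have degree $\dL$ and the local-code nodes degree $\dR$. Assume that $D\triangleq(\dL-1)(d-1)\geqslant2$, and let $h=\lfloor g/4\rfloor$, where $g$ is the girth. If $x$ is sent over a memoryless binary-input output-symmetric channel, then the $\gamma_v$ are independent copies of the LLR $\Gamma$ of a transmitted zero.

Choose $\omega_0,\ldots,\omega_{h-1}>0$ and set $w_{h-l}=\dL\,\omega_lD^{-l}$. Let $X_{-1}=0$. Let $Y_l$ be $\omega_l\Gamma$ plus $\dL-1$ copies of $X_{l-1}$, and let $X_l$ be the sum of the $d-1$ smallest among $\dR-1$ copies of $Y_l$, with all terms and copies independent. Since $4h-2<g$, the backtrackless paths of length at most $2h-1$ from a node $C$ have distinct endpoints. Hence, by~\eqref{eqn:var} and~\eqref{eqn:check}, $(d-1)D^l\nu^{(l)}_{C\to v}$ is distributed as $X_l$.

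\begin{corollary}[doubly exponential decay]\label{cor:bound}
Let $0\leqslant s<h$, $\theta\geqslant0$ and $\rho>0$, and suppose that $\omega_l=\rho$ for $l>s$. Let
\[
A\triangleq\binom{\dR-1}{d-1}\big(\E e^{-\theta\rho\Gamma}\big)^{d-1},
\qquad
\alpha\triangleq\max\{1,A\}^{1/(D-1)}\cdot\E e^{-\theta X_s}.
\]
Then $x$ is the unique optimal LP solution with probability at least $1-N\alpha^{D^{h-1-s}}$.
\end{corollary}

\begin{proof}
Let $L_l\triangleq\E e^{-\theta X_l}$ and $B\triangleq\max\{1,A\}^{1/(D-1)}$. The variable $e^{-\theta X_l}$ is a maximum over the $(d-1)$-subsets of the copies of $Y_l$. Bounding this maximum by the sum gives $L_l\leqslant AL_{l-1}^D$ for $l>s$, and so $BL_l\leqslant(BL_{l-1})^D$. Hence $L_{h-1}\leqslant\alpha^{D^{h-1-s}}$. Each $\nu_v$ is a positive multiple of an average of variables distributed as $X_{h-1}$. By Markov's inequality and convexity, $\Pr\{\nu_v\leqslant0\}\leqslant L_{h-1}$. A union bound and~\eqref{eqn:main} complete the proof.
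\end{proof}

Take $s=0$ and $\omega_l=\rho=1$ for all $l$. The hypothesis of~\cite[Theorems 22(3) and 33]{HE14} is that $A^{1/(D-1)}L_0<1$ for some $\theta$. Because $L_0\leqslant A$, it implies $\alpha<1$. The failure probability is then at most $N(\alpha^{1/D})^{D^{\lfloor g/4\rfloor}}$, which gives both results. The thresholds tabulated in~\cite{HE14} for $(2,16)$-regular codes come from evaluating $\E e^{-\theta X_s}$ numerically, and we have not repeated those computations.

\section{Conclusions and Discussion}\label{sec:conclusion}

We have derived the guarantees of local optimality from two inequalities at a single local-code node: Lemma~\ref{lemma:local} for LP and ML optimality, and~\eqref{eqn:dominate} for iterative decoding. We end with two comments.

\paragraph{An explicit dual witness.}
Let $\tau_{v,C}\triangleq\sum_{l=0}^{h-1}\big(\nu^{(l)}_{v\to C}-\nu^{(l)}_{C\to v}\big)$. The proof of Lemma~\ref{lemma:local} shows that $(\tau_{v,C})_{v\in\calN(C)}$ has a non-negative inner product with every word of $\calK_C$. By~\eqref{eqn:var}, $\sum_{C\in\calN(v)}\tau_{v,C}=\wone\gamma_v-\nu_v$. Thus, when $x$ is locally optimal, $\tau/\wone$ is a dual witness for $\gamma$ in the sense of~\cite{FMSSW07,KV06}. The primal certificates of~\cite{ADS09,Von10,HE14} therefore come with dual ones, computed by the verification algorithm itself.

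\paragraph{Variable nodes of degree one.}
If such nodes are allowed, then local optimality no longer implies ML optimality. Let $G$ be the path $v_1,C,v_2,C',v_3$ with two parity checks, and let $h=d=2$, $w=(1,10)$ and $\lambda=(1,-3,1)$. For $x=000$, the trees rooted at $v_1$, $v_2$ and $v_3$ have costs $17/22$, $2/11$ and $17/22$, respectively. Yet the codeword $111$ has cost $-1$.

\end{document}
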